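\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\grad}{\nabla}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
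\DeclareMathOperator{\cof}{cof}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Gas dynamics to constrained Euler flow]{Gas dynamics to constrained Euler flow: \\ the stiff pressure limit in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit $m\to+\infty$ of the compressible Euler equations with pressure $\rho^m$ in all dimensions $d\geq2$, allowing nonlocal forces as singular as Newtonian attraction. For arbitrary data, we prove that finite energy weak solutions converge, up to a subsequence, to a dissipative solution of the Euler equations with the height constraint $\rho\leq1$. The limiting pressure $\sigma$ and Reynolds stress $R$ satisfy $(1-\rho)\sigma\leq C_d\tr R$, so the exclusion relation holds wherever $R$ vanishes. When the data approximate a liquid body whose classical evolution has positive pressure and satisfies the Taylor sign condition, we show that $R=0$ and that the limit is the solution of the free boundary incompressible Euler equations. The rate is $m^{-1/2}$, and it is optimal. Our main tool is a test function built from a Monge--Amp\`ere equation, which takes the place of the singular integrals used for viscous fluids.
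\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crowds, herds, and granular suspensions move almost freely when they are dilute, but they cannot be packed beyond a maximal density. There are two standard ways to model this effect in a fluid with inertia. The \emph{soft} model penalizes large densities by a steep pressure law, and leads to the \emph{compressible Euler equations}
\begin{equation}\label{soft}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\grad\rho^m+\rho\,\grad K*\rho=0,
\end{cases}
\end{equation}
with $m$ large. Here $K:\Rd\to\R$ is an \emph{interaction potential}: $K=0$ gives isentropic gas dynamics, and the Newtonian potential gives the Euler--Poisson equations. The \emph{hard} model forbids large densities, and leads to the \emph{constrained Euler equations}
\begin{equation}\label{hard}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
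\partial_t(\rho u)+\dv(\rho u\otimes u)+\grad\sigma+\rho\,\grad K*\rho=0,\\
0\leq\rho\leq1,\quad \sigma\geq0,\quad(1-\rho)\sigma=0.
\end{cases}
\end{equation}
The last identity is the \emph{exclusion relation}. When $\rho(t)$ is the characteristic function of a set $\Omega_t$, system \eqref{hard} formally reduces to the \emph{free boundary incompressible Euler equations}
\begin{equation}\label{fb}
\begin{cases}
\partial_tU+(U\cdot\grad)U+\grad P+\grad K*\chi_{\Omega_t}=0,\quad \dv U=0&\text{in }\Omega_t,\\
P=0,\quad \partial\Omega_t\text{ moves with velocity }U&\text{on }\partial\Omega_t,
\end{cases}
\end{equation}
which describe a liquid body surrounded by vacuum.

For $K=0$, system \eqref{hard} was introduced by Bouchut, Brenier, Cortes, and Ripoll \cite{BBCR}, and weak solutions have been constructed from blocks and particles \cite{Be02,Be17,Pe26}. Numerical methods for it rely on the expectation that the soft model converges to the hard one \cite{DHN,DMNZ}. For fluids with a fixed viscosity, this was proved by Lions and Masmoudi \cite{LM}, and by Perrin and Zatorska for singular pressure laws \cite{PZ}. Without viscosity, the justification of the limit is stated as an open problem in \cite{DMNZ,BP}. Bianchini and Perrin obtained it for smooth solutions on a short time interval \cite{BP}, and Ancona, Bianchini, and Perrin for a class of small $BV$ data \cite{ABP}. Both results concern singular pressure laws in one dimension. In several dimensions, the limit $m\to+\infty$ has been studied for steady flows \cite{CHWX}. There is also the incompressible limit of Lindblad and Luo for smooth motions of a slightly compressible liquid \cite{LL}. In that problem the sound speed is large up to the boundary, whereas in \eqref{soft} it tends to zero wherever $\rho<1$.

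The first order analogue of this question is much better understood. Craig and Topaloglu \cite{CT} showed that Wasserstein gradient flows of
\[
\E_m(\rho)=\Se_m(\rho)+\K(\rho),\qquad \Se_m(\rho)=\frac1{m-1}\int\rho^m\,dx,\qquad \K(\rho)=\frac12\int (K*\rho)\,d\rho,
\]
converge to gradient flows of $\K$ under the constraint $\rho\leq1$. They identify the multiplier $\sigma$ as the weak limit of $\rho_m^m$, and they deduce the exclusion relation by passing to the limit in the product $\rho_m^m(1-\rho_m)$, which is small for elementary reasons. System \eqref{soft} is Newton's equation for the same energy $\E_m$.

In this paper, we carry their strategy over to the inviscid problem in all dimensions $d\geq2$. The difficulty is that $\rho_m^m(1-\rho_m)$ is a product of two weakly convergent sequences. Along a gradient flow, the dissipation controls $\grad\rho_m^m$. For \eqref{soft}, we only know that $\rho_m^m$ and $\rho_m|u_m|^2$ are bounded in $L^1$. We prove that these bounds suffice: the failure of the exclusion relation is controlled, locally, by the failure of strong convergence of the velocity. We then show that the velocity does converge strongly, with an optimal rate, as long as \eqref{fb} has a classical solution with positive pressure that satisfies the Taylor sign condition. To our knowledge, these are the first results on the inviscid, time dependent limit in more than one dimension, even for $K=0$.

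\subsection{Assumptions on Interaction Potentials and Solutions}

Throughout, $d\geq2$, $m\geq2d$, and $T\in(0,+\infty)$ is arbitrary. We impose the following hypothesis on the potential.

\medskip
\begin{enumerate}[label=(INT)]
\item\label{INT} $K=K_1+K_2$ for even functions $K_1\in W^{1,1}(\Rd)$ and $K_2\in C^2(\Rd)$. The function $K_1$ has compact support, $|K_1|+|\grad K_1|\leq C|x|^{1-d}$, and convolution with $D^2K_1$ is bounded on $L^q(\Rd)$ for $1<q<\infty$. The derivatives $\grad K_2$ and $D^2K_2$ are bounded.
\end{enumerate}
\medskip

This allows $K=0$, the Newtonian potential with either sign, and all linear combinations of the power laws $|x|^p/p$ with $2-d\leq p\leq1$; see Proposition \ref{powerlaw}.

Our second theorem also allows a viscous term $\e\Delta u$, $\e\in[0,1]$, on the right hand side of the momentum equation in \eqref{soft}. We denote the total energy by $\He_m(\rho,u)=\frac12\int\rho|u|^2\,dx+\E_m(\rho)$.

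\begin{definition}\label{weakdef}
Let $\rho^{(0)}\in\PP_2(\Rd)\cap L^m(\Rd)$ and $u^{(0)}\in L^2(\rho^{(0)})$. A pair $(\rho,u)$ is a \emph{finite energy weak solution} with viscosity $\e$ if
\begin{enumerate}[label=(\roman*)]
\item $\rho:[0,T]\to\PP_2(\Rd)$ is weak-* continuous, $\rho|u|^2+\rho^m\in L^\infty(0,T;L^1(\Rd))$, and, if $\e>0$, $\grad u\in L^2((0,T)\times\Rd)$;
\item the equations hold in duality with $C_c^\infty([0,T)\times\Rd)$, with initial data $\rho^{(0)}$ and $\rho^{(0)}u^{(0)}$;
\item $\He_m(\rho(t),u(t))+\e\int_0^t\|\grad u\|_2^2\,ds\leq\He_m(\rho^{(0)},u^{(0)})$ for almost every $t$.
\end{enumerate}
\end{definition}

By a \emph{classical solution} of \eqref{fb} on $[0,T]$, we mean a smooth family of bounded open sets $\Omega_t$ of volume one with smooth embedded boundaries, together with functions $U,P$ that are smooth up to the boundary and satisfy \eqref{fb}. We assume the following sign condition.

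\medskip
\begin{enumerate}[label=(POS)]
\item\label{POS} For all $t\in[0,T]$, we have $P>0$ in $\Omega_t$ and $\grad P\neq0$ on $\partial\Omega_t$.
\end{enumerate}

\begin{remark}[Taylor sign condition]
On the boundary, \ref{POS} is the Taylor sign condition, which is the usual hypothesis for well-posedness of \eqref{fb}; see \cite{Li05,IPTT} for $K=0$ and \cite{LN} for estimates with self-gravity. If $K$ is the attractive Newtonian potential, $\Delta K=\delta_0$, and $U$ is irrotational, then $-\Delta P=|DU|^2+1$, and \ref{POS} follows from Hopf's lemma.
\end{remark}

\subsection{Main Results}

Our first result holds for arbitrary data and arbitrarily long times. The limiting pressure is in general only a measure, so we express the exclusion relation through the averages
\[
\rho^h(t,x)=\frac1{|B_h|}\int_{B_h(x)}\rho(t,y)\,dy .
\]

\begin{theorem}[convergence to the constrained Euler equations]\label{thm1}
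Suppose $K$ satisfies \ref{INT}. Let $(\rho_m,u_m)$ be finite energy weak solutions with $\e=0$ and
\[
\sup_m\big(\He_m(\rho_m^{(0)},u_m^{(0)})+M_2(\rho_m^{(0)})\big)<+\infty .
\]
Then, up to a subsequence as $m\to+\infty$, we have $\rho_m(t)\wsto\rho(t)$ for all $t\in[0,T]$ and
\[
\rho_mu_m\wsto\rho u,\qquad\rho_mu_m\otimes u_m\wsto\rho u\otimes u+R,\qquad\rho_m^m\wsto\sigma
\]
as measures on $[0,T)\times\Rd$. Here $\sigma\geq0$ is a finite measure and $R=R_t\,dt$ is positive semidefinite. Furthermore:
\begin{enumerate}[label=(\roman*)]
\item $0\leq\rho\leq1$ and
\[
\partial_t\rho+\dv(\rho u)=0,\qquad\partial_t(\rho u)+\dv(\rho u\otimes u+R)+\grad\sigma+\rho\,\grad K*\rho=0,
\]
with initial data given by the limits of $\rho_m^{(0)}$ and $\rho_m^{(0)}u_m^{(0)}$.
\item For almost every $t$,
\[
\frac12\int\rho|u|^2\,dx+\frac12\tr R_t(\Rd)+\K(\rho(t))\leq\liminf_{m\to+\infty}\He_m(\rho_m^{(0)},u_m^{(0)}).
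\]
\item There is $C_d>0$, depending only on $d$, so that for all nonnegative $\zeta\in C_c([0,T)\times\Rd)$,
\begin{equation}\label{exclusion}
\limsup_{h\to0}\iint\zeta\,(1-\rho^h)\,d\sigma\leq C_d\iint\zeta\,d\tr R .
\end{equation}
\end{enumerate}
In particular, on any open set where $R=0$, the limit solves \eqref{hard}, with the exclusion relation in the sense that $\rho^h\to1$ in $L^1_{\rm loc}(\sigma)$.
\end{theorem}

\begin{remark}[Reynolds stress]
Properties (i) and (ii) say that the limit is a \emph{dissipative solution}, in the spirit of \cite{BFH}. They follow from standard compactness arguments, and the substance of the theorem is (iii). We do not claim that $R=0$ for general data, and the oscillating solutions of \cite{DS} suggest that one should not expect it. By (ii), $R$ vanishes whenever no energy is lost in the limit.
\end{remark}

\begin{remark}[singular pressure laws]\label{singular}
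Theorem \ref{thm1} also holds for the pressure $\kappa(\rho/(1-\rho))^\gamma$ considered in \cite{DHN,BP}, with $\gamma>1$ fixed and $\kappa\to0$. We give the necessary changes at the end of section \ref{sec:limit}.
\end{remark}

We next identify the limit when the initial data approximate a liquid body. Given a classical solution of \eqref{fb}, we extend $U$ to a smooth, compactly supported vector field as in Lemma \ref{extension}, and we measure the error by
\[
\D(t)=\int\rho|u-U|^2\,dx+\int\min\{1,\dist(x,\partial\Omega_t)\}\,|\rho-\chi_{\Omega_t}|\,dx+d_W^2(\rho(t),\chi_{\Omega_t}).
\]
We compute $\D(0)$ from the initial data.

\begin{theorem}[convergence to the free boundary Euler equations]\label{thm2}
Suppose $K$ satisfies \ref{INT} and $(\Omega_t,U,P)$ is a classical solution on $[0,T]$ satisfying \ref{POS}. Let $(\rho,u)$ be a finite energy weak solution with $\D(0)+\Se_m(\rho^{(0)})\leq1$. If $\e>0$, suppose also that $\Rd\setminus\overline{\Omega_0}$ is connected. Then, for almost every $t\in[0,T]$,
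\begin{equation}\label{rate}
\D(t)+\|\rho(t)-\chi_{\Omega_t}\|_1^2\leq C\Big(\D(0)+\Se_m(\rho^{(0)})+\frac1m+\e\Big),
\end{equation}
where $C$ depends only on $d$, $T$, $K$, and the classical solution.
\end{theorem}

When $\e=0$, there is no restriction on the topology of $\Omega_t$, so the liquid may contain shrinking cavities. The estimate cannot be improved, even if the gas and the liquid have the same initial data.

\begin{theorem}[optimal rate]\label{thm3}
In the setting of Theorem \ref{thm2}, suppose $\e=0$, $\rho^{(0)}=\chi_{\Omega_0}$, and $u^{(0)}=U(0)$. There exist $c,C>0$ so that, for all sufficiently large $m$, every finite energy weak solution satisfies
\[
\frac c{\sqrt m}\leq\operatorname*{ess\,sup}_{0<t<T}\|u(t)-U(t)\|_{L^2(\rho(t))}\leq\frac C{\sqrt m}.
\]
\end{theorem}

\begin{remark}[sign of the pressure]
Suppose the limit in Theorem \ref{thm1} has $R=0$ and coincides with a classical solution of \eqref{fb}. Comparing the momentum equations gives $\grad(\sigma-P\chi_{\Omega_t})=0$ for $t>0$. Since $\sigma$ is finite, $\sigma=P\chi_{\Omega_t}$. Thus $P\geq0$ is necessary for convergence. The same argument shows that, in Theorem \ref{thm3}, $\rho^m\wsto P\chi_{\Omega_t}$.
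\end{remark}

\begin{remark}[existence of weak solutions]
Our theorems apply to every solution in the sense of Definition \ref{weakdef}, and we do not address existence. For $\e>0$, $K=0$, and $m$ large, global solutions for general data are due to Lions \cite{Lions}. For $\e=0$, see \cite{CHWY} for global solutions of the Euler--Poisson equations with large spherically symmetric data.
\end{remark}

\subsection{Outline and Notation}

In section \ref{sec:prelim}, we state the known results that we use. In section \ref{sec:bounds}, we prove estimates on the interaction force and bounds on solutions that are uniform in $m$. In section \ref{sec:pressure}, we prove our main pressure estimate (Proposition \ref{pressureprop}), and in section \ref{sec:limit} we deduce Theorem \ref{thm1}. In section \ref{sec:fb}, we prove Theorems \ref{thm2} and \ref{thm3}. The appendix contains an extension lemma and two elementary inequalities.

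We write $\PP_2(\Rd)$ for the probability measures with finite second moment $M_2(\rho)=\int|x|^2\,d\rho$, and we identify absolutely continuous measures with their densities. Lebesgue norms are denoted by $\|\cdot\|_q$, and the total variation of a measure by $\|\cdot\|_{\mathcal M}$. For matrices, $A:B=\tr(A^TB)$, and $A\geq B$ means that $A-B$ is positive semidefinite. The constants $c,C>0$ may vary between lines, but they never depend on $m$ or $\e$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Wasserstein Metric}

We denote the 2-Wasserstein metric by $d_W$ and the 1-Wasserstein metric by $d_{W_1}\leq d_W$. Bounded subsets of $\PP_2(\Rd)$ are relatively compact for $d_{W_1}$.

Suppose $\mu(t)\in\PP_2(\Rd)$ is a weak-* continuous solution of $\partial_t\mu+\dv(\mu v)=0$ with $\|v\|_{L^2(\mu)}\in L^1(0,T)$. Then $\mu$ is absolutely continuous for $d_W$, with speed at most $\|v\|_{L^2(\mu)}$ \cite[Theorem 8.3.1]{AGS}. If $(\nu,w)$ is a second such solution and $\gamma_t$ is an optimal plan from $\mu(t)$ to $\nu(t)$, then for almost every $t$,
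\begin{equation}\label{dW}
\frac12\frac d{dt}d_W^2(\mu,\nu)\leq\iint(x-y)\cdot(v(x)-w(y))\,d\gamma_t(x,y);
\end{equation}
see \cite[Theorem 8.4.7 and Lemma 4.3.4]{AGS}.

The geodesic $\rho_\alpha$, $\alpha\in[0,1]$, between $\rho_0,\rho_1\in\PP_2(\Rd)\cap L^m(\Rd)$ solves the continuity equation with a velocity $v_\alpha$, and
\begin{equation}\label{geodesic}
\|v_\alpha\|_{L^2(\rho_\alpha)}=d_W(\rho_0,\rho_1),\qquad\|\rho_\alpha\|_m\leq\max\{\|\rho_0\|_m,\|\rho_1\|_m\};
\end{equation}
see \cite[Proposition 9.3.9]{AGS}.

\subsection{Monge--Amp\`ere Equations and Positive Tensors}

Let $\T=\Rd/L\mathbb Z^d$ with $L\geq1$. We identify functions on $\T$ with periodic functions on $\Rd$.

\begin{theorem}[Aubin \cite{Aubin}, Yau \cite{Yau}]\label{AY}
For every positive $r\in C^\infty(\T)$ and every $h>0$, there is a unique $\varphi\in C^\infty(\T)$ so that
\begin{equation}\label{MA}
\det(I+D^2\varphi)=r\,e^{\varphi/h^2},\qquad I+D^2\varphi>0 .
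\end{equation}
\end{theorem}

This is the Aubin--Yau theorem on a flat complex torus, for data independent of the imaginary variables. By uniqueness, the solution is independent of them as well. The linearization of \eqref{MA} is elliptic with a negative zeroth order coefficient, hence invertible. By the implicit function theorem, if $r$ depends smoothly on time, so does $\varphi$.

\begin{theorem}[Serre \cite{Serre}]\label{CI}
Let $A\in L^1(\R^{1+d})$ be a compactly supported field of symmetric, positive semidefinite $(1+d)\times(1+d)$ matrices, whose row-wise divergence is a finite measure. Then
\[
\iint(\det A)^{1/d}\,dx\,dt\leq C_d\|\Div A\|_{\mathcal M}^{1+1/d}.
\]
\end{theorem}

Write $\Div A=(f_0,f')$, where $f_0$ is the divergence of the time row. Applying the theorem to $\Lambda A(t/\lambda,x)\Lambda$, with $\Lambda=\operatorname{diag}(\lambda,1,\dots,1)$, bounds the integral by $C_d\lambda^{-1/d}(\lambda\|f_0\|_{\mathcal M}+\|f'\|_{\mathcal M})^{1+1/d}$. Optimizing in $\lambda>0$, as in \cite{Serre}, gives
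\begin{equation}\label{CI2}
\iint(\det A)^{1/d}\,dx\,dt\leq C\,\|f_0\|_{\mathcal M}^{1/d}\,\|f'\|_{\mathcal M}.
\end{equation}

\section{Interaction Potentials and Uniform Bounds}\label{sec:bounds}

We first verify our hypothesis for power laws.

\begin{proposition}\label{powerlaw}
For $2-d\leq p\leq1$, the potential $K(x)=|x|^p/p$, understood as $\log|x|$ if $p=0$, satisfies \ref{INT}.
\end{proposition}

\begin{proof}
Let $K_1=\eta K$, where $\eta\in C_c^\infty(\Rd)$ is radial and equal to one near the origin. The pointwise bounds are clear. If $p>2-d$, then $D^2K_1\in L^1(\Rd)$. If $p=2-d$, then $\Delta K_1$ is a multiple of $\delta_0$ plus a test function, and the Calder\'on--Zygmund inequality applies.
\end{proof}

From now on, $K$ satisfies \ref{INT}. Since $K_1,\grad K_1\in L^{2d/(2d-1)}(\Rd)$, and $\|\rho\|_{2d}\leq1+\|\rho\|_m$ for probability densities,
\begin{equation}\label{forcebound}
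\|\grad K*\rho\|_\infty\leq C(1+\|\rho\|_m),\qquad|\K(\rho)|\leq C\big(1+\|\rho\|_m+M_2(\rho)^{1/2}\big).
\end{equation}

The next estimate is the extension of Loeper's inequality \cite{Loeper} to $L^m$ densities found in \cite[Section 3]{CT}. We repeat the argument, because we need to know how the constant and the exponent depend on $m$.

\begin{lemma}\label{loeper}
If $\rho,\nu\in\PP_2(\Rd)$ and $\|\rho\|_m,\|\nu\|_m\leq N$, then
\[
\|\grad K*(\rho-\nu)\|_{L^2(\rho)}\leq C\,d_W(\rho,\nu)^{\frac{m-1}{m+1}},\qquad C=C(d,K,N).
\]
\end{lemma}

\begin{proof}
The contribution of $K_2$ is at most $C\min\{1,d_W(\rho,\nu)\}$. Let $g=\grad K_1*(\rho-\nu)$ and $q=2m/(m+1)\in[3/2,2]$. Along the geodesic from $\rho$ to $\nu$, we have $\rho-\nu=\dv\int_0^1\rho_\alpha v_\alpha\,d\alpha$. By \eqref{geodesic} and H\"older's inequality, $\|\rho_\alpha v_\alpha\|_q\leq N^{1/2}d_W(\rho,\nu)$. Therefore $\|g\|_q\leq Cd_W(\rho,\nu)$, with a constant that is uniform in $q$ by interpolation. As in \eqref{forcebound}, $\|g\|_\infty\leq C$. Hence
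\[
\|g\|_{L^2(\rho)}\leq N^{1/2}\|g\|_{2m/(m-1)}\leq C\|g\|_q^{\frac{m-1}{m+1}}\|g\|_\infty^{\frac2{m+1}}\leq C\,d_W(\rho,\nu)^{\frac{m-1}{m+1}}.\qedhere
\]
\end{proof}

We now turn to finite energy weak solutions. By a cutoff argument, we may use as test function any smooth $Y(t,x)$ with bounded first derivatives; in the momentum equation with $\e>0$, we only use compactly supported ones. The function $t\mapsto\int\rho u\cdot Y\,dx$ then has an absolutely continuous representative with initial value $\int\rho^{(0)}u^{(0)}\cdot Y(0)\,dx$, and we always work with this representative. Moreover, $\K(\rho(t))$ is absolutely continuous and
\begin{equation}\label{chain}
\frac d{dt}\K(\rho)=\int\rho u\cdot\grad K*\rho\,dx .
\end{equation}
Indeed, this holds when $K$ is mollified, and the mollified versions of $K*\rho$ and $\grad K*\rho$ converge uniformly because $\rho\in L^\infty(0,T;L^{2d})$.

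\begin{proposition}[uniform bounds]\label{bounds}
Let $(\rho,u)$ be a finite energy weak solution with $\He_m(\rho^{(0)},u^{(0)})+M_2(\rho^{(0)})\leq N$. There is $C=C(d,K,T,N)$ so that
\begin{equation}\label{energybound}
\int\rho|u|^2\,dx+\Se_m(\rho)+\|\rho\|_m+M_2(\rho)+\|\grad K*\rho\|_\infty\leq C
\end{equation}
for almost every $t$, and the bounds that involve only $\rho$ hold for every $t$. If $\e=0$, then also
\begin{equation}\label{pressurebound}
\int_0^T\!\!\int\rho^m\,dx\,dt\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Since $m\geq4$, we have $\|\rho\|_m=((m-1)\Se_m(\rho))^{1/m}\leq2(1+\Se_m(\rho)^{1/4})$. The energy inequality and \eqref{forcebound} then give
\[
\int\rho|u|^2\,dx+\Se_m(\rho)\leq C\big(1+M_2(\rho)^{1/2}\big).
\]
On the other hand, $M_2(\rho(t))^{1/2}\leq M_2(\rho^{(0)})^{1/2}+\int_0^t\|u\|_{L^2(\rho)}\,ds$, and $M_2(\rho^{(0)})\leq C$ by \eqref{forcebound}. Gronwall's inequality yields \eqref{energybound}. The bounds on $\rho$ extend to all times by lower semicontinuity. Finally, for $\e=0$, testing the momentum equation with $Y=x$ gives
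\[
\int_0^T\!\!\int\big(d\,\rho^m+\rho|u|^2\big)\,dx\,dt=\Big[\int\rho u\cdot x\,dx\Big]_0^T+\int_0^T\!\!\int\rho\,x\cdot\grad K*\rho\,dx\,dt\leq C.\qedhere
\]
\end{proof}

\section{A Pressure Estimate}\label{sec:pressure}

For viscous fluids, products of the pressure and the density are studied with Lions's test function $\grad\Delta^{-1}\rho$ \cite{Lions,LM}. The gradient of this field is unbounded even for bounded $\rho$, so it cannot be integrated against a momentum flux that is merely in $L^1$. However, the momentum flux is positive semidefinite, so a \emph{lower} bound on the gradient is enough. We obtain such a bound by replacing the Poisson equation with \eqref{MA}.

The idea of testing a positive tensor against a Monge--Amp\`ere potential is due to Serre \cite{Serre}, who solves the equation in space and time. Here we solve it separately at each time, and the zeroth order term localizes it to the scale $h$.

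Throughout this section, $0<h\leq1$, and all constants depend only on $d$. Given the solution $\varphi$ of \eqref{MA}, we set
\[
a=e^{\varphi/h^2},\qquad M=I+D^2\varphi,\qquad Z=a\grad\varphi=h^2\grad a,
\]
so that
\begin{equation}\label{DZ}
\det M=ra,\qquad DZ=a\big(M-I+h^{-2}\grad\varphi\otimes\grad\varphi\big).
\end{equation}
In the application, $r$ will be close to $2$ where the fluid is congested. The following lemma shows that $\dv Z$ is positive at such points, unless $r$ is also close to $2$ on average nearby.

\begin{lemma}\label{static}
There exist $\delta_0,c,C>0$ with the following property. If $r\in C^\infty(\T)$, $r\geq1$, and $\|(r-2)_+\|_{L^d(\T)}\leq\delta h$ for some $\delta\leq\delta_0$, then $1/4\leq a\leq1$, $|\grad\varphi|\leq2h$, and
\begin{equation}\label{divZ}
\dv Z\geq c\,[(2-r)_+]^h-(2-r)_+-C\delta .
\end{equation}
\end{lemma}

\begin{proof}
At a maximum point of $\varphi$, we have $0<M\leq I$, so $ra\leq1$. Thus $a\leq1$ everywhere.

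The map $X(x)=x+\grad\varphi(x)$ is the gradient of a uniformly convex function. It is therefore a diffeomorphism of $\Rd$, and it commutes with the translations in $L\mathbb Z^d$. Define the periodic functions
\[
z=\log(2a)+\frac{|\grad\varphi|^2}{2h^2},\qquad z^*=z\circ X^{-1}.
\]
Since $h^2\grad z=M\grad\varphi$, we have $h^2\grad z^*(y)=y-X^{-1}(y)$. We will use twice that
\begin{equation}\label{logdet}
\log\det B\leq\tr B-d\qquad\text{for every positive definite }B.
\end{equation}
Taking $B=M^{-1}$, we find
\[
h^2(\Delta z^*)\circ X=d-\tr M^{-1}\leq\log\det M=\log(r/2)+\log(2a)\leq\log(r/2)+z .
\]
That is, $z^*-h^2\Delta z^*\geq\log(2/r)\circ X^{-1}$. Let $G_h=h^{-d}G(\cdot/h)$ be the fundamental solution of $1-h^2\Delta$. The function $G$ is positive and radially decreasing, decays exponentially, and belongs to $L^{d/(d-1)}(\Rd)$. Consequently,
\begin{equation}\label{bessel}
z^*\geq G_h*\big(\log_+(2/r)\circ X^{-1}\big)-G_h*\big(\log_+(r/2)\circ X^{-1}\big).
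\end{equation}

We estimate the second term first. Since $d\geq2$, we have $r\log_+^d(r/2)\leq C(r-2)_+^d$. As $\det DX=ra\leq r$, a change of variables gives
\[
\|\log_+(r/2)\circ X^{-1}\|_{L^d(\T)}\leq C\|(r-2)_+\|_{L^d(\T)}\leq C\delta h.
\]
The sum of the $L^{d/(d-1)}$ norms of any translate of $G_h$ over the periodicity cells is at most $C/h$. Hence the second convolution in \eqref{bessel} is at most $C\delta$, and in particular $z\geq-C\delta$.

At a minimum point of $\varphi$, we have $z=\log(2a)$. For $\delta_0$ small, it follows that $a\geq1/4$ everywhere, so the oscillation of $\varphi$ is at most $h^2\log4$. Since $D^2\varphi\geq-I$,
\[
\tfrac12|\grad\varphi(x)|^2\leq\varphi(x+\grad\varphi(x))-\varphi(x)\leq h^2\log4,
\]
which gives $|\grad\varphi|\leq2h$.

We now use the first term in \eqref{bessel}. If $|x-x_0|\leq h$, then $|X(x)-X(x_0)|\leq5h$. Also, $ra\log_+(2/r)\geq(2-r)_+/8$. Changing variables again,
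\[
z(x_0)\geq\int_{B_h(x_0)}G_h\big(X(x_0)-X(x)\big)\log_+(2/r)\,ra\,dx-C\delta\geq c\,[(2-r)_+]^h(x_0)-C\delta.
\]
Finally, by \eqref{DZ} and by \eqref{logdet} with $B=M$,
\[
\dv Z\geq a\big(\log(ra)+h^{-2}|\grad\varphi|^2\big)\geq a\big(\log(r/2)+z\big).
\]
Since $\log(r/2)\geq-(2-r)_+$ for $r\geq1$, this proves \eqref{divZ}.
\end{proof}

We have no upper bound on $M$, and this matrix appears in the time derivative of $Z$. The next lemma shows that it appears with exactly the coefficient that the momentum flux can absorb.

\begin{lemma}\label{dynamic}
Suppose $r>0$, $j$, and $s$ are smooth on $\R\times\T$ and $\partial_tr+\dv j=s$. Let $\varphi(t)$ solve \eqref{MA} with datum $r(t)$. Then, at each time,
\[
\int_\T j\cdot\partial_tZ\,dx\geq-\int_\T\frac ar\Big(j\cdot Mj+\frac1{h^2}\Big(j\cdot\grad\varphi+\frac{h^2s}2\Big)^2\Big)\,dx.
\]
\end{lemma}

\begin{proof}
Let $g=\partial_t\varphi$, so that $\partial_tZ=\grad(ag)$. Denote the left hand side by $J$. Differentiating \eqref{MA} in time gives
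\[
\cof M:D^2g=a\,\partial_tr+h^{-2}rag .
\]
The matrix $\cof M=raM^{-1}$ is divergence free. Multiplying by $g$ and integrating by parts, we obtain
\[
W:=\int_\T ra\big(\grad g\cdot M^{-1}\grad g+h^{-2}g^2\big)\,dx=-\int_\T ag\,\partial_tr\,dx=-J-\int_\T ags\,dx.
\]
Therefore,
\begin{align*}
J&=2J+W+\int_\T ags\,dx\\
&=\int_\T a\big(2j\cdot\grad g+r\,\grad g\cdot M^{-1}\grad g\big)\,dx+\int_\T\frac a{h^2}\Big(2g\Big(j\cdot\grad\varphi+\frac{h^2s}2\Big)+rg^2\Big)\,dx .
\end{align*}
Completing the square in $\grad g$ in the first integral, and in $g$ in the second, gives the result.
\end{proof}

Combining the two lemmas gives an estimate that requires no regularity.

\begin{proposition}[pressure estimate]\label{pressureprop}
On $\R\times\T$, let $r\geq1$ be locally integrable, let $j$, $\Sigma$, $\pi$, and $s^2/r$ be integrable, and let $f$ be a finite measure. Suppose that $j,\Sigma,\pi,s,f$ vanish for large $|t|$, that $\Sigma$ is symmetric, and that
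\[
\partial_tr+\dv j=s,\qquad\partial_tj+\dv\Sigma+\grad\pi=f,\qquad\Sigma\geq\frac{j\otimes j}r,\qquad\pi\geq0 .
\]
If $\|(r(t)-2)_+\|_{L^d(\T)}\leq\delta h$ for almost every $t$, where $\delta\leq\delta_0$, then
\begin{equation}\label{mainestimate}
c\iint\pi\,[(2-r)_+]^h\leq2\iint\tr\Sigma+\iint\pi\big((2-r)_++C\delta\big)+2h^2\iint\frac{s^2}r+2h\|f\|_{\mathcal M}.
\end{equation}
\end{proposition}

\begin{proof}
First, suppose that all the functions are smooth. Testing the second equation with $Z$,
\[
\iint\big(j\cdot\partial_tZ+\Sigma:DZ+\pi\dv Z+f\cdot Z\big)=0.
\]
By \eqref{DZ}, the inequality $\Sigma\geq j\otimes j/r$, and $a\leq1$,
\[
\Sigma:DZ\geq\frac ar\big(j\cdot Mj+h^{-2}(j\cdot\grad\varphi)^2\big)-\tr\Sigma .
\]
When we add the inequality from Lemma \ref{dynamic}, the terms containing $M$ cancel. Using $|\grad\varphi|\leq2h$ and $|j|^2/r\leq\tr\Sigma$, we are left with
\[
\iint\big(j\cdot\partial_tZ+\Sigma:DZ\big)\geq-\iint\Big(\tr\Sigma+\frac{2h|s||j|}r+\frac{h^2s^2}{4r}\Big)\geq-2\iint\Big(\tr\Sigma+\frac{h^2s^2}r\Big).
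\]
Inequality \eqref{mainestimate} now follows from \eqref{divZ} and $|Z|\leq2h$.

In general, we mollify in space and time. This preserves the equations. By Jensen's inequality, it also preserves the conditions on $r$, $\Sigma$, and $\pi$, and it does not increase $\iint s^2/r$ or $\|f\|_{\mathcal M}$. As the mollification is removed, $\pi$ converges in $L^1$, while $(2-r)_+$ and $[(2-r)_+]^h$ stay in $[0,1]$ and converge almost everywhere along a subsequence. Thus \eqref{mainestimate} passes to the limit.
\end{proof}

\section{Convergence to the Constrained Euler Equations}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with compactness. By Proposition \ref{bounds}, the curves $\rho_m(t)$ are uniformly Lipschitz for $d_W$ and have bounded second moments. Up to a subsequence, $\rho_m(t)\to\rho(t)$ in $d_{W_1}$, uniformly on $[0,T]$. By Lemma \ref{elementary} and \eqref{energybound},
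\begin{equation}\label{excess}
\sup_{t\in[0,T]}\|(\rho_m(t)-1)_+\|_d^d\leq Cm^{1-d}\to0,
\end{equation}
so $\rho\leq1$. Since $\rho_m(t)$ is bounded in $L^1\cap L^{2d}$, we also have
\begin{equation}\label{uniformweak}
\int g\,(\rho_m(t)-\rho(t))\,dx\to0,
\end{equation}
uniformly for $t\in[0,T]$ and $g$ in a compact subset of $L^{2d/(2d-1)}(\Rd)$. It follows that $\grad K*\rho_m\to\grad K*\rho$ and $K_1*\rho_m\to K_1*\rho$, boundedly and locally uniformly. As $K_2$ is Lipschitz, $\K(\rho_m(t))\to\K(\rho(t))$ for all $t$.

By Proposition \ref{bounds}, a further subsequence of $\rho_mu_m$, $\rho_mu_m\otimes u_m$, $\rho_m^m$, and the initial momenta converges in the sense of measures. For $e\in\Rd$ and $\zeta\geq0$, the functional $(\rho,j)\mapsto\iint\zeta\,(j\cdot e)^2/\rho$ is convex and weak-* lower semicontinuous. Hence the limiting momentum has the form $\rho u$ with $u\in L^2(\rho\,dx\,dt)$, and $R\geq0$. The kinetic energy is bounded uniformly in time, so $R=R_t\,dt$. Passing to the limit in the equations gives (i). Multiplying the energy inequality by a nonnegative function of time and passing to the limit gives (ii).

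We now prove (iii). Fix $\theta\in C_c^\infty([0,T)\times\Rd)$ with $0\leq\theta\leq1$, and fix $w\in\Rd$. We claim that
\begin{equation}\label{claim}
\limsup_{h\to0}\iint\theta^2(1-\rho^h)\,d\sigma\leq C_d\Big(\iint\theta\rho|u-w|^2\,dx\,dt+\iint\theta\,d\tr R\Big).
\end{equation}
The equations are Galilean invariant, so we may assume that $w=0$.

Choose $L$ so large that the spatial support of $\theta$ lies at distance greater than one from the boundary of a periodicity cell. For $t\geq0$, define
\[
r=2-\theta(1-\rho_m),\qquad j=\theta\rho_mu_m,\qquad\Sigma=\theta\rho_mu_m\otimes u_m,\qquad\pi=\theta\rho_m^m
\]
on that cell, and extend periodically. For $t<0$, let $r(t)=r(0)$ and $j=0$, $\Sigma=0$, $\pi=0$. Since $r\geq1+\theta\rho_m$, we have $\Sigma\geq j\otimes j/r$. The equations in Proposition \ref{pressureprop} hold with
\begin{align*}
s&=\big((\rho_m-1)\partial_t\theta+\rho_mu_m\cdot\grad\theta\big)\chi_{\{t>0\}},\\
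f&=\big(\rho_mu_m(\partial_t\theta+u_m\cdot\grad\theta)+\rho_m^m\grad\theta-\theta\rho_m\grad K*\rho_m\big)\chi_{\{t>0\}}+\delta_{\{t=0\}}\,\theta\rho_m^{(0)}u_m^{(0)}.
\end{align*}
Because $\theta$ is smooth and nonnegative, $|\grad\theta|^2\leq C\theta$. Therefore
\[
s^2/r\leq C\big((1+\rho_m)^2+\rho_m|u_m|^2\big)
\]
on the support of $\theta$. By Proposition \ref{bounds}, $\iint s^2/r+\|f\|_{\mathcal M}\leq C_\theta$, where $C_\theta$ is independent of $m$ and $h$.

Fix $h\in(0,1]$. By \eqref{excess}, Proposition \ref{pressureprop} applies for large $m$, with $\delta=\delta_m\to0$. By Lemma \ref{elementary} and \eqref{pressurebound},
\begin{equation}\label{smallproduct}
\iint\pi\big((2-r)_++C\delta_m\big)\leq\int_0^T\!\!\int\rho_m^m(1-\rho_m)_+\,dx\,dt+C\delta_m\leq\frac Tm+C\delta_m\to0.
\end{equation}
Moreover, $[(2-r)_+]^h\geq[\theta(1-\rho_m)]^h$. By \eqref{uniformweak}, the right hand side converges locally uniformly to the continuous function $[\theta(1-\rho)]^h$, which differs from $\theta(1-\rho^h)$ by at most $C_\theta h$. Sending $m\to+\infty$ in \eqref{mainestimate}, we obtain
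\[
c\iint\theta^2(1-\rho^h)\,d\sigma\leq2\iint\theta\rho|u|^2\,dx\,dt+2\iint\theta\,d\tr R+C_\theta h .
\]
This proves \eqref{claim}.

It remains to remove the term containing $u-w$. Let $\lambda$ be any weak-* limit point of the nonnegative measures $(1-\rho^h)\sigma$ as $h\to0$. Letting $\theta$ approximate characteristic functions of compact sets in \eqref{claim}, we see that
\[
\lambda\leq C_d\big(\rho|u-w|^2+\tr R\big)\qquad\text{as measures, for every }w\in\Rd.
\]
Fix a Borel representative of $u$ and $\eta>0$. Partition $[0,T)\times\Rd$ into countably many Borel sets, on each of which $u$ is within $\eta$ of a constant vector. Applying the previous inequality on each set gives $\lambda\leq C_d(\eta^2\rho+\tr R)$. Thus $\lambda\leq C_d\tr R$, and \eqref{exclusion} follows.
\end{proof}

We conclude this section with the proof of Remark \ref{singular}. For the pressure $p_\kappa=\kappa(\rho/(1-\rho))^\gamma$, one replaces $\Se_m$ by $\frac\kappa{\gamma-1}\int\rho^\gamma(1-\rho)^{1-\gamma}\,dx$, and requires in Definition \ref{weakdef} that $\rho<1$ almost everywhere and $p_\kappa\in L^1((0,T)\times\Rd)$. The $L^q$ bounds on $\rho$ and \eqref{excess} are then automatic, and the remaining bounds of Proposition \ref{bounds} are proved as before. The only other use of the pressure law is in \eqref{smallproduct}. There, we use instead that $p_\kappa(1-\rho)\leq\eta p_\kappa+\kappa\eta^{-\gamma}\rho$ for every $\eta>0$, and we let $\kappa\to0$ and then $\eta\to0$.

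\section{Convergence to the Free Boundary Euler Equations}\label{sec:fb}

We prove Theorem \ref{thm2} by the relative energy method \cite{Dafermos}. Our functional contains the pressure $P$, extended to be negative in the vacuum, as a weight for the error in the density. Related weights appear in the work of Fischer and Hensel on two-phase flow with surface tension \cite{FH}, and in the distance between two classical solutions of \eqref{fb} introduced by Ifrim, Pineau, Tataru, and Taylor \cite{IPTT}. We also add the Wasserstein distance to the relative energy, as Figalli and Kang did for pressureless flow \cite{FK}.

Throughout this section, we assume the hypotheses of Theorem \ref{thm2}. They bound the initial energy and second moment, so Proposition \ref{bounds} applies. We write $\bar\rho=\chi_{\Omega_t}$ and $D_t=\partial_t+U\cdot\grad$. The proof of the following lemma is in the appendix.

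\begin{lemma}\label{extension}
There are a smooth, compactly supported extension of $U$ and a smooth extension $Q$ of $P$ to $[0,T]\times\Rd$ so that
\begin{enumerate}[label=(\roman*)]
\item $Q<0$ outside $\overline{\Omega_t}$, $Q=-1$ for large $|x|$, and $|Q|$ is comparable to $\min\{1,\dist(x,\partial\Omega_t)\}$;
\item $|D_tQ|\leq C|Q|$, and $b:=D_tU+\grad Q+\grad K*\bar\rho$ satisfies $|b|^2\leq C|Q|(1-\bar\rho)$;
\item $\dv U$ is supported in a compact subset $V_0$ of $\{Q<0\}$, and $\dv U=0$ if $\Rd\setminus\overline{\Omega_0}$ is connected.
\end{enumerate}
\end{lemma}

Let $C_0=1+4\|Q\|_\infty^2$, and define the absolutely continuous function
\begin{align*}
\F(t)={}&\He_m(\rho^{(0)},u^{(0)})-\K(\rho)-\e\int_0^t\|\grad u\|_2^2\,ds-\int\rho u\cdot U\,dx+\frac12\int\rho|U|^2\,dx\\
&+\int Q(\bar\rho-\rho)\,dx+\frac12d_W^2(\rho,\bar\rho)+\frac{C_0}m .
\end{align*}

\begin{proposition}[relative energy inequality]\label{relative}
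We have $\F(0)\leq C(\D(0)+\Se_m(\rho^{(0)})+1/m)$. For $t=0$ and almost every $t>0$, we have $\F(t)\geq c\,\D(t)+1/m$. For almost every $t$,
\begin{equation}\label{Fprime}
\F'(t)\leq C\F(t)+C\e-\int\rho^m\dv U\,dx.
\end{equation}
\end{proposition}

\begin{proof}
By the energy inequality, for almost every $t$,
\[
\F(t)\geq\frac12\int\rho|u-U|^2\,dx+\Se_m(\rho)+\int Q(\bar\rho-\rho)\,dx+\frac12d_W^2(\rho,\bar\rho)+\frac{C_0}m,
\]
with equality at $t=0$. This gives the bound on $\F(0)$. By the sign of $Q$,
\[
\int Q(\bar\rho-\rho)\,dx=\int|Q||\rho-\bar\rho|\,dx-2\int_{\Omega_t}Q(\rho-1)_+\,dx .
\]
Young's inequality and Lemma \ref{elementary} give
\[
2Q(\rho-1)_+\leq\frac m4(\rho-1)_+^2+\frac{4Q^2}m\leq\frac{\rho^m}{m-1}+\frac{4Q^2}m .
\]
Since $|\Omega_t|=1$, the lower bound on $\F$ follows.

We now differentiate. The continuity equations for $\rho$ and $\bar\rho$ give
\[
\frac d{dt}\int Q(\bar\rho-\rho)\,dx=\int D_tQ\,(\bar\rho-\rho)\,dx-\int\rho(u-U)\cdot\grad Q\,dx.
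\]
We test the momentum equation with $U$ and the continuity equation with $|U|^2/2$, and we use \eqref{chain}. Adding the results,
\begin{align*}
\F'={}&-\int\rho(u-U)\cdot\Big(\big((u-U)\cdot\grad\big)U+b+\grad K*(\rho-\bar\rho)\Big)\,dx+\int D_tQ\,(\bar\rho-\rho)\,dx\\
&-\int\rho^m\dv U\,dx+\e\int\big(\grad u:\grad U-|\grad u|^2\big)\,dx+\frac12\frac d{dt}d_W^2(\rho,\bar\rho).
\end{align*}
By Lemma \ref{extension}, $\int\rho|b|^2\,dx+\int|D_tQ||\rho-\bar\rho|\,dx\leq C\D$. The viscous term is at most $\e\|\grad U\|_2^2/4$. By \eqref{dW}, the last term is at most
\[
d_W(\rho,\bar\rho)\,\|u-U\|_{L^2(\rho)}+\|DU\|_\infty\,d_W^2(\rho,\bar\rho)\leq C\D.
\]
Finally, Lemma \ref{loeper} and $\F\geq1/m$ give
\[
\|\grad K*(\rho-\bar\rho)\|_{L^2(\rho)}^2\leq C\F^{1-\frac2{m+1}}\leq Cm^{\frac2{m+1}}\F\leq C\F .
\]
Inequality \eqref{Fprime} now follows from the Cauchy--Schwarz inequality.
\end{proof}

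If the liquid encloses a shrinking cavity, then $\dv U$ must be negative somewhere, and we have to control the last term in \eqref{Fprime}. Bounding it by $\Se_m(\rho)$ would lose a factor of $m$. Instead, we use Theorem \ref{CI} to show that a small amount of gas exerts very little pressure. Let $\F^*(\tau)=\max_{[0,\tau]}\F$.

\begin{lemma}[pressure in the vacuum]\label{vacuum}
If $\e=0$ and $\F^*(\tau)\leq1$, then
\[
\iint_{V_0\cap\{t<\tau\}}\rho^m\,dx\,dt\leq C\,\F^*(\tau)^{1+1/d}+\frac Cm .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\tau$, so it suffices to consider almost every $\tau$. Choose compact sets $V_0\subset V_1\subset\dots\subset V_{d+1}\subset\{Q<0\}$ and smooth functions $\theta_k:[0,T]\times\Rd\to[0,1]$, equal to one on $V_k$ and supported in $V_{k+1}$. Let $\Pi_k$ be the integral of $\rho^m$ over $V_k\cap\{t<\tau\}$. On $V_{d+1}$, we have $\bar\rho=0$ and $|Q|\geq c$. Hence, for $t=0$ and almost every $t>0$,
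\begin{equation}\label{smallmass}
\int_{\{x:\,(t,x)\in V_{d+1}\}}\rho(1+|u|^2)\,dx\leq C\F(t).
\end{equation}

We apply \eqref{CI2} to
\[
A=\theta_k\chi_{\{0<t<\tau\}}\begin{pmatrix}\rho&\rho u^T\\ \rho u&\rho u\otimes u+\rho^mI\end{pmatrix},
\]
for which $(\det A)^{1/d}=\theta_k^{1+1/d}\rho^{1/d}\rho^m$ when $0<t<\tau$. By \eqref{soft}, $\Div A$ consists of the terms in which a derivative falls on $\theta_k$, the force $-\theta_k\rho\,\grad K*\rho$, and the traces of $\theta_k(\rho,\rho u)$ at $t=0$ and $t=\tau$. Thus \eqref{smallmass} and \eqref{energybound} give
\[
\|f_0\|_{\mathcal M}\leq C\F^*(\tau),\qquad\|f'\|_{\mathcal M}\leq C\big(\F^*(\tau)+\Pi_{k+1}\big).
\]
Since $1-\rho^{1/d}\leq(1-\rho)_+$, Lemma \ref{elementary} gives $\rho^m\leq\rho^{1/d}\rho^m+\rho/m$. Therefore,
\[
\Pi_k\leq C\,\F^*(\tau)^{1/d}\big(\F^*(\tau)+\Pi_{k+1}\big)+\frac Tm,\qquad k=0,\dots,d.
\]
We iterate this inequality $d+1$ times and use that $\Pi_{d+1}\leq C$ by \eqref{pressurebound}.
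\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\eta=\D(0)+\Se_m(\rho^{(0)})+1/m+\e$. If $\Rd\setminus\overline{\Omega_0}$ is connected, then $\dv U=0$, and Proposition \ref{relative} and Gronwall's inequality give $\D\leq C\eta$.

Otherwise, $\e=0$. By Proposition \ref{relative} and Lemma \ref{vacuum}, as long as $\F^*(\tau)\leq1$,
\[
\F^*(\tau)\leq C\eta+C\int_0^\tau\F^*(t)\,dt+C_1\F^*(\tau)^{1+1/d}.
\]
Let $c_1=\min\{1,(2C_1)^{-d}\}$. As long as $\F^*(\tau)\leq c_1$, the last term can be absorbed, and Gronwall's inequality gives $\F^*(\tau)\leq C_2\eta$. We may take $C_2$ so large that $\F(0)\leq C_2\eta$. If $C_2\eta<c_1$, the continuity of $\F^*$ then implies $\F^*(T)\leq C_2\eta$. If $C_2\eta\geq c_1$, the bound $\D\leq C\eta$ follows directly from \eqref{energybound}.

It remains to estimate the $L^1$ distance. Since $\rho$ and $\bar\rho$ have the same mass, $\|\rho-\bar\rho\|_1=2\int_{\Omega_t}(1-\rho)_+\,dx$. For $\ell\in(0,1]$, the part of $\Omega_t$ within distance $\ell$ of the boundary contributes at most $C\ell$, and the rest contributes at most $2\D/\ell$. Optimizing in $\ell$ gives $\|\rho-\bar\rho\|_1^2\leq C\D$.
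\end{proof}

We conclude with the lower bound. Its source is an initial layer: the pressure of the gas starts at the value one, and it needs a time of order $m^{-1/2}$ to adjust to $P$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $\D(0)=0$ and $\Se_m(\rho^{(0)})=1/(m-1)$, so the upper bound follows from \eqref{rate}. Denote the essential supremum in the statement by $\beta/\sqrt m$, so that $\beta\leq C$. Let $\tau=m^{-1/2}$.

Since $P$ vanishes on the boundary, there is a nonnegative $\psi_0\in C_c^\infty(\Omega_0)$ with $\int\psi_0\,dx=1$ and $\int\psi_0P(0)\,dx\leq1/4$. Let $\psi$ solve $D_t\psi=0$ with $\psi(0)=\psi_0$. Then $\psi(t)$ is a probability density supported in $\Omega_t$. For $t\leq\tau$,
\[
\int\psi\rho\,dx=1+\int_0^t\!\!\int\rho(u-U)\cdot\grad\psi\,dx\,ds\geq1-\frac{C\beta}m .
\]
For $m$ large, Jensen's and Bernoulli's inequalities give $\int\psi\rho^m\,dx\geq1-C\beta$.

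The field $Y=\grad\Delta^{-1}\psi$ is smooth and bounded, with bounded first derivatives, and $\dv Y=\psi$. From \eqref{soft},
\begin{align*}
\frac d{dt}\int\rho(u-U)\cdot Y\,dx={}&\int\psi\rho^m\,dx-\int\rho Y\cdot(D_tU+\grad K*\rho)\,dx\\
&+\int\rho\Big((u-U)\cdot\big(\partial_tY+(u\cdot\grad)Y\big)-Y\cdot\big((u-U)\cdot\grad\big)U\Big)\,dx .
\end{align*}
By \eqref{rate}, the last integral tends to zero as $m\to+\infty$, uniformly in time. By \eqref{rate}, Lemma \ref{loeper}, and \eqref{fb},
\[
\int\rho Y\cdot(D_tU+\grad K*\rho)\,dx=-\int_{\Omega_t}Y\cdot\grad P\,dx+o(1)=\int\psi P\,dx+o(1).
\]
Thus, for $m$ large, the derivative above is at least $1/2-C\beta$ almost everywhere on $(0,\tau)$. The function $\int\rho(u-U)\cdot Y\,dx$ vanishes at $t=0$ and is bounded by $C\beta/\sqrt m=C\beta\tau$. Integrating over $(0,\tau)$ gives $C\beta\geq1/2-C\beta$, so $\beta\geq c$.
\end{proof}

\section{Appendix}

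\subsection{Extension of Classical Solutions}

\begin{proof}[Proof of Lemma \ref{extension}]
Let $\ell(t,x)$ be the signed distance to $\partial\Omega_t$, positive outside. It is smooth on $\{|\ell|<3\eta\}$ for $\eta$ small. Let $\xi$ be a smooth function of $\ell$ with values in $[0,1]$, equal to one for $\ell\leq\eta$ and to zero for $\ell\geq2\eta$.

Take any smooth extension $\tilde P$ of $P$. By \ref{POS}, after decreasing $\eta$, we have $c\leq-\tilde P/\ell\leq C$ on $\{\ell\leq2\eta\}\setminus\{\ell=0\}$. Then $Q=\xi\tilde P-(1-\xi)$ satisfies (i).

Next, take any smooth, compactly supported extension $\tilde U$ of $U$, and let $\Phi_t$ be its flow. The equation
\[
\grad\ell\cdot\grad y+y\,\Delta\ell=\dv\tilde U
\]
is a linear ordinary differential equation along the normal segments, and its right hand side vanishes for $\ell\leq0$. Hence it has a smooth solution on $\{\ell<3\eta\}$ that vanishes for $\ell\leq0$. The field $U'=\tilde U-\xi y\grad\ell$ extends $U$ and is divergence free on $\{\ell\leq\eta\}$. This proves the first part of (iii).

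Suppose now that $\Rd\setminus\overline{\Omega_0}$ is connected. The functions $((\dv U')\circ\Phi_t)\det D\Phi_t$ have mean zero. For $N$ large, they are supported in a fixed compact subset of the connected domain $B_N\setminus\overline{\Omega_0}$. Bogovski\u{\i}'s linear operator \cite[Section III.3]{Galdi} writes them as $\dv w_t$, where $w_t$ is smooth in $(t,x)$ and compactly supported in that domain. The Piola transform $(D\Phi_t\,w_t/\det D\Phi_t)\circ\Phi_t^{-1}$ has divergence $\dv U'$ and vanishes on $\Omega_t$. Subtracting it from $U'$ completes the proof of (iii).

Finally, we prove (ii). The boundary moves with $U$, and $Q$ vanishes on it. Therefore $D_tQ$ vanishes on $\partial\Omega_t$. Since $D_tQ$ is smooth and compactly supported, (i) gives $|D_tQ|\leq C|Q|$. By \ref{INT}, $\grad K_1*\bar\rho$ is bounded in $W^{1,2d}(\Rd)\subset C^{0,1/2}(\Rd)$, uniformly in time. Thus $b$ is bounded and uniformly $\frac12$-H\"older continuous in $x$. It vanishes on $\overline{\Omega_t}$ by \eqref{fb}, so $|b|^2\leq C\min\{1,\dist(x,\Omega_t)\}$.
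\end{proof}

\subsection{Elementary Bounds}

\begin{lemma}\label{elementary}
For $s\geq0$ and $1\leq k\leq m$,
\[
s^m(1-s)_+\leq\frac sm\qquad\text{and}\qquad(s-1)_+^k\leq\Big(\frac km\Big)^ks^m.
\]
\end{lemma}

\begin{proof}
On $[0,1]$, the function $s^{m-1}(1-s)$ is largest at $s=1-1/m$, where it is at most $1/m$. For $s\geq1$, Bernoulli's inequality gives $s^{m/k}\geq\frac mk(s-1)$.
\end{proof}

\end{document}
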